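\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\eps{\varepsilon}

\begin{document}
\title{Affine inscriptions of the regular hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $C^\infty$ Jordan curve in the plane that contains the vertices of no affine-regular hexagon.
This disproves a conjecture of Gr\"unbaum from 1972.
Inscribed hexagons are the intersection points of two Lagrangian tori in $\bC^3$, and for a centrally symmetric curve these tori share a one-parameter family of points.
Our example breaks the symmetry so that only collinear configurations survive.
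\end{abstract}

\maketitle

\section{Introduction.}

An inscription problem asks whether every Jordan curve contains a copy of a given finite configuration.
The oldest, due to Toeplitz \cite{toeplitz}, asks for a square.
Symplectic geometry has lately produced many positive answers.
Smooth curves inscribe all rectangles and all cyclic quadrilaterals up to similarity \cite{GLrect,GLcyc}, rectifiable curves inscribe all rectangles \cite{AI}, and arbitrary Jordan curves inscribe a positive measure of them \cite{GLmeasure}.

The affine counterpart of Toeplitz's question was posed by Gr\"unbaum \cite[p.~85]{grunbaum}.
An \emph{affine-regular hexagon} is the image of a regular hexagon under an invertible affine map of the plane.

\begin{conj}[Gr\"unbaum]
\label{conj:grunbaum}
Every Jordan curve contains the six vertices of an affine-regular hexagon.
\end{conj}

\subsection*{Hexagons.}
In this paper a \emph{hexagon} is a sequence of points
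\[
z_k=c+a\cos(k\pi/3)+b\sin(k\pi/3),\qquad k\in\bZ/6,\quad a,b,c\in\bR^2.
\]
It is \emph{proper} if $a$ and $b$ are linearly independent, and \emph{flat} otherwise.
The proper hexagons are the affine-regular ones, and the flat hexagons are their collinear limits.
A set \emph{inscribes} a hexagon if it contains all the $z_k$.

Besicovitch proved that every convex Jordan curve inscribes a proper hexagon \cite{besicovitch}.
For non-convex curves, the strongest published result that we know is due to Vre\'cica and \v{Z}ivaljevi\'c \cite{VZ}: every $C^1$ Jordan curve contains either the vertices of a proper hexagon or six collinear points that form a flat one.
The second alternative leaves Conjecture~\ref{conj:grunbaum} open even for smooth curves.
Greene and Lobb list it as unsolved in \cite{GLpoly}, but do not study it there.
We show that it is false.

\begin{thm}
\label{thm:main}
There is a $C^\infty$ Jordan curve in $\bR^2$ that inscribes no proper hexagon.
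\end{thm}

The example lies close to the centrally symmetric set
\[
X=E_1\cup E_2\cup E_3\cup E_4\cup A,\qquad A=\{(x,0):3\le |x|\le 8\}.
\]
Here $E_1$ is the segment from $(5,0)$ to $(1,4)$, $E_2$ is the segment from $(1,4)$ to $(-3,0)$, $E_3=-E_1$, and $E_4=-E_2$.
We call the $E_i$ the \emph{edges} and $\pm(1,4)$ the \emph{apexes} of $X$.
In Section~\ref{sec:setup} we define smooth Jordan curves $\gamma_\eps$ that converge to $X$ as $\eps\to0$.
They arise by thickening the two halves of $A$ into thin spikes, lowering the upper tent slightly, and lengthening the left spike slightly.
See Figure~\ref{fig:curve}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.5]
\draw[gray,dashed] (-9,0)--(9,0);
\draw[thick,rounded corners=1pt] (8,0)--(5,0)--(1,3.85)--(-3,0)--(-4.2,.42)--(-8,0)--(-5,0)--(-1,-4)--(3,0)--(4.2,-.42)--cycle;
\foreach \x in {8,5,-3,-8,-5,3} {\fill (\x,0) circle (3.5pt);}
\node at (3.8,2.3) {$E_1$};
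\node at (-1.8,2.3) {$E_2$};
\node at (-3.8,-2.3) {$E_3$};
\node at (1.8,-2.3) {$E_4$};
\end{tikzpicture}
\caption{The shape of $\gamma_\eps$, with an inscribed flat hexagon.}
\label{fig:curve}
\end{figure}

A \emph{limit hexagon} is the limit of a sequence of proper hexagons $H_n$ inscribed in $\gamma_{\eps_n}$, where $\eps_n\to0$.
It is inscribed in $X$.
Three propositions rule out limit hexagons.

\begin{prop}
\label{prop:proper}
No limit hexagon is proper.
\end{prop}

\begin{prop}
\label{prop:flat}
Every flat limit hexagon lies in a horizontal line.
\end{prop}

\begin{prop}
\label{prop:horizontal}
No limit hexagon lies in a horizontal line.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The curves $\gamma_\eps$ are uniformly bounded.
If they inscribed proper hexagons for arbitrarily small $\eps$, then a limit hexagon would exist by compactness.
The three propositions exclude this, so $\gamma_\eps$ has the required property for all small $\eps$.
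\end{proof}

\subsection*{Lagrangian tori.}
The problem can be recast by the method of Greene and Lobb \cite{GLpoly}.
They evaluate a polynomial at two interlaced $n$-tuples of points on a circle, and show that the linear map $F$ from the first list of values to the second is symplectic for suitable diagonal forms.
Inscriptions in $\gamma$ then become intersections of the Lagrangian tori $\gamma^n$ and $F(\gamma^n)$.
The same holds with real affine maps in place of polynomials and the two triangles of a regular hexagon as the tuples (Corollary~\ref{cor:tori}).

An intersection argument cannot easily tell whether the point it finds is a flat hexagon.
In terms of the tori, our example steers the unavoidable intersections onto flat hexagons.
If $\gamma=-\gamma$, then the tori share every triple of points of $\gamma$ with sum zero, and these triples form a one-parameter family.
Under perturbation, a clean loop of Lagrangian intersections breaks up into the critical points of a function on the loop; compare \cite{pozniak}.
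The set $X$ is chosen so that the family passes through flat hexagons, and lowering the tent makes the function monotone between these passages.

This picture is heuristic, and the proof needs no Floer homology.
The Lagrangian condition enters through Lemma~\ref{lem:pairing}, which gives the obstruction along the family in Lemma~\ref{lem:balance}.
Identities of this kind for quadrilaterals go back to the area arguments of Karasev and Tao \cite{karasev,tao}.
Most of the remaining work shows that no hexagon appears away from the family.

\subsection*{Optimality.}
Each $\gamma_\eps$ passes, in cyclic order, through the points of the $x$-axis with abscissae
\[
8,\quad 5,\quad -3,\quad -8,\quad -5,\quad 3,
\]
and these form a flat hexagon.
Thus the second alternative in the theorem of Vre\'cica and \v{Z}ivaljevi\'c cannot be dropped, even for $C^\infty$ curves that meet each vertical line at most twice.
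Our curves contain straight segments, and we do not decide whether a real analytic counterexample exists.

\subsection*{Plan of the paper.}
Section~\ref{sec:setup} sets up the tori and constructs $\gamma_\eps$.
Section~\ref{sec:height} proves Propositions~\ref{prop:proper} and~\ref{prop:flat}, and Section~\ref{sec:axis} proves Proposition~\ref{prop:horizontal}.

\subsection*{Convention.}
When studying a limit hexagon $H=\lim H_n$, we pass to subsequences freely, take $n$ large, and drop $n$ from the notation.
The vertices of $H_n$ are $z_k=(x_k,y_k)$, those of $H$ are $\bar z_k=(\bar x_k,\bar y_k)$, and the center $c$ of $H_n$ is written $2c=(t,\tau)$.
The \emph{axis} is the $x$-axis.

\section{Hexagons, tori, and the curve.}
\label{sec:setup}

This section records the symplectic identity satisfied by hexagons, then some elementary facts about their shape, and finally defines the curve.

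\subsection{Two tori in $\bC^3$.}
A sequence $(z_k)_{k\in\bZ/6}$ is a hexagon with center $c$ exactly when
\begin{equation}
\label{eq:relations}
z_k+z_{k+3}=2c,\qquad z_{k-1}+z_{k+1}=z_k+c\qquad\text{for all }k.
\end{equation}
In particular,
\begin{equation}
\label{eq:sides}
z_1-z_4=2(z_2-z_3)=2(z_6-z_5).
\end{equation}

\begin{lem}
\label{lem:pairing}
Any two hexagons $(z_k)$ and $(z_k')$ satisfy
\[
\sum_{k=1}^6(-1)^k\det(z_k,z_k')=0.
\]
\end{lem}

\begin{proof}
The determinant is the value at $\theta=k\pi/3$ of a trigonometric polynomial of degree at most $2$.
On these six angles, $(-1)^k=\cos3\theta$ is orthogonal to all such polynomials.
\end{proof}

Identify $\bR^2$ with $\bC$, and define $F\colon\bC^3\to\bC^3$ by
\[
F(w_1,w_2,w_3)=(2c-w_1,\,2c-w_2,\,2c-w_3),\qquad c=\tfrac13(w_1+w_2+w_3).
\]

\begin{cor}
\label{cor:tori}
For a smooth Jordan curve $\gamma$, the tori $\gamma^3$ and $F(\gamma^3)$ are Lagrangian for the standard symplectic form.
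Their intersection points correspond to the hexagons, proper or flat, inscribed in $\gamma$.
\end{cor}

\begin{proof}
A hexagon is determined by the triple $(z_1,z_3,z_5)$, which is arbitrary, and $F$ sends this triple to $(z_4,z_6,z_2)$.
Lemma~\ref{lem:pairing} says that $F$ is symplectic.
\end{proof}

\subsection{Affine functions on hexagons.}
Let $\phi$ be an affine function on the plane.
Relabel a hexagon by a dihedral symmetry so that $\phi(z_1)$ is the largest value and $\phi(z_2)\ge\phi(z_6)$.
By \eqref{eq:relations},
\begin{equation}
\label{eq:pattern}
(\phi(z_1),\dots,\phi(z_6))=\phi(c)+(p+q,\ q,\ -p,\ -p-q,\ -q,\ p),\qquad 0\le p\le q.
\end{equation}
Unless these six values are all equal, each occurs at most twice, and a repetition forces $p=0$ or $p=q$.

Consequently a line contains at most two vertices of a proper hexagon.
If it contains two, then the hexagon has one of the following forms relative to the direction of that line.
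\begin{itemize}
\item[(A)] It consists of three equally spaced parallel chords: a side, a long diagonal, and a side.
The diagonal is twice as long as the sides, and its midpoint $c$ is the average of their midpoints.
\item[(B)] It consists of two parallel short diagonals $z_2z_6$ and $z_3z_5$ of equal length, together with $z_1$ and $z_4$.
The midpoints of the short diagonals are $M=(3z_1+z_4)/4$ and $M'=(z_1+3z_4)/4$, so $M=(2z_1+M')/3$.
\end{itemize}

Applied to a flat hexagon, \eqref{eq:pattern} gives the following statement.
A \emph{double point} is a point occupied by two vertices.

\begin{lem}
\label{lem:double}
Suppose that proper hexagons $H_n$ converge to a flat hexagon $H$ that is not a single point.
Then no point carries three vertices of $H$.
If $H$ has a double point, then it is of one of two types:
\begin{itemize}
\item[(i)] three equally spaced double points;
\item[(ii)] four points with gaps in the ratio $1:2:1$, the inner two being double.
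\end{itemize}
In either case, the chords of $H_n$ that collapse to the double points are parallel to one another.
\end{lem}

\begin{proof}
The two types are the cases $p=0$ and $p=q$.
The collapsing chords are $z_1z_2$, $z_6z_3$, $z_5z_4$ in the first case, and $z_2z_6$, $z_3z_5$ in the second.
\end{proof}

\begin{lem}
\label{lem:graph}
Let $h$ be a smooth function on a union of two adjacent intervals, convex or concave on each.
Then the graph of $h$ inscribes no proper hexagon.
\end{lem}

\begin{proof}
The vertices of such a hexagon have distinct abscissae, so we may label them with $x_4<x_5<x_3<x_6<x_2<x_1$.
Subtract an affine function from $h$ so that $h(x_1)=h(x_4)=0$.
By \eqref{eq:relations} and \eqref{eq:sides}, the values of $h$ from left to right are $0,-d,d,-d,d,0$, with $d\ne0$.
Hence $h'$ changes sign at least four times.
But $h'$ is monotone on each of the two intervals.
\end{proof}

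\subsection{The curve.}
Let $\eps>0$ be small and put $r=\eps^2$.
Choose points
\[
-8<a_1<a_2<-3-10r<-3<a_3<a_4<a_5<5-r
\]
and a smooth function $g\ge0$ on $[-8,8]$ with the following properties.
\begin{itemize}
\item[(g1)] The zero set of $g$ is $[-3-10r,-3]\cup[5,8]$.
\item[(g2)] $g(x)=r+\eps(x+8)$ on $[-8,a_1]$, $g'=1$ on $[a_3,a_4]$, and $g'=-1$ on $[a_5,5-r]$.
\item[(g3)] $g''<0$ on $(a_1,a_2)$ and $(a_4,a_5)$, while $g''>0$ on $(a_2,-3-10r)$, $(-3,a_3)$ and $(5-r,5)$.
\item[(g4)] $a_1,a_2,a_3=-3+O(\eps)$ and $a_4,a_5=1+O(\eps)$.
\item[(g5)] $g(a_2)=4\eps\le g(a_3)$, $g'(a_2)=-\frac13$, and $g'(-3+r)=\frac12$.
\end{itemize}
To obtain $g$, take $a_2=-3-24\eps$ and $a_3=-3+10\eps$, and draw the three convex arcs first.
Continue them along their tangent lines at $a_2$, $a_3$ and $5-r$, and add the line $y=r+\eps(x+8)$.
Then round off the two concave corners where these lines meet.

We note that $|g'|\le1$, that $g'\ge-\frac13$ on $[-8,-3]$, and that
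\begin{equation}
\label{eq:thick}
g(x)+g(-x)\ge r\qquad\text{for }|x|\le8.
\end{equation}

Next we perturb $g$.
Define $b\in(-3,a_3)$ by $g(b)=3\eps$.
Choose smooth cutoffs $\chi,\psi\colon[-8,8]\to[0,1]$ such that $\chi$ passes from $0$ to $1$ within a compact subset of $(b,a_3)$, and $\psi$ passes from $1$ to $0$ within a compact subset of $(a_1,a_2)$.
Set
\[
f=(1-\kappa\chi)\,g+\kappa\eps\psi,\qquad e=g-f.
\]
Here $\kappa\in(0,r^2]$ is chosen so small that $f''$ has the same sign as $g''$ everywhere.
This is possible because $g''\ne0$ on the supports of $\chi'$ and $\psi'$.
We have $f\ge g$ on $[-8,-3]$, and
\begin{equation}
\label{eq:defect}
e=0\ \text{ on }[a_2,b],\qquad e=\kappa g\ \text{ on }[a_3,8],\qquad 0\le e\le2\kappa f\ \text{ on }[-3,8].
\end{equation}

Extend $f$ linearly to $[-8-\kappa,8]$, so that $f(-8-\kappa)=r$.
Extend $g$ by zero to $[-8,8+\kappa]$.
The \emph{top} and \emph{bottom graphs} are
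\[
\Gamma_+\colon\ y=f(x),\qquad \Gamma_-\colon\ y=-g(-x),\qquad -8-\kappa\le x\le8.
\]
They lie on opposite sides of the axis and touch it in disjoint sets, so they are disjoint.

Finally, choose an arc $C\subset[8,8+r]\times[-r,0]$ that continues $\Gamma_-$ smoothly from $(8,-r)$ and joins $\Gamma_+$ smoothly at $(8,0)$.
We require that it have positive curvature in its interior and turn through the angle $\pi-\arctan\eps$.
Then
\[
\gamma=\gamma_\eps=\Gamma_+\cup\Gamma_-\cup C\cup\bigl(-C-(\kappa,0)\bigr)
\]
is a $C^\infty$ Jordan curve, and $\gamma_\eps\to X$ in the Hausdorff metric.

We will use three features of $\gamma$.
\begin{itemize}
\item[(P1)] The edges $E_1,\dots,E_4$ are limits of straight pieces of $\gamma$, with slopes $-(1-\kappa)$, $1-\kappa$, $-1$, $1$.
No two of these pieces are parallel.
\item[(P2)] At each of $\pm(1,4)$, $\pm(5,0)$ and $\pm(8,0)$ there is a rounded corner joining two straight pieces.
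Together with those pieces, it forms a convex arc that turns through less than $\pi$.
A chord of this arc parallel to one of the two pieces lies in that piece.
The arc is a convex graph in suitable coordinates, so it inscribes no proper hexagon, by Lemma~\ref{lem:graph}.
\item[(P3)] The part of $\gamma$ with $x\ge4$ and $y<0$ meets each horizontal line at most once.
The map $z\mapsto-z-(\kappa,0)$ carries it onto the part with $x\le-4-\kappa$ and $y>0$.
\end{itemize}

\section{Hexagons of positive height.}
\label{sec:height}

We first show that the proper hexagons in $X$ all belong to the centered family.
Lemma~\ref{lem:pairing} then shows that none of them survives in $\gamma$.
The last subsection treats flat limits that are not horizontal.

Throughout we use the coordinates $u=x+y$ and $v=x-y$, in which
\[
E_1=\{u=5,\ -3\le v\le5\},\qquad E_2=\{v=-3,\ -3\le u\le5\},
\]
and $A=\{u=v,\ 3\le|u|\le8\}$.

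\subsection{Proper hexagons in $X$.}

\begin{lem}
\label{lem:centered}
Every proper hexagon inscribed in $X$ is centered at the origin.
\end{lem}

\begin{proof}
Suppose first that no edge contains two vertices.
Then two vertices lie on the axis, and the other four lie off it, one on each edge.
Two are above the axis and two below, so the hexagon has form (A), with sides at heights $\pm h$.
The four vertices off the axis are $\pm(5-h,h)$ and $\pm(h-3,h)$, so the center is $0$.

Since $X=-X$, we may now assume that $E_1$ or $E_2$ contains two vertices.
We measure lengths along level sets of $u$ by $v$, and vice versa.

\smallskip
\emph{Case 1: two vertices lie on $E_1$.}
For $|s|<5$, the level $u=s$ meets $X$ in exactly two points, with $v=\min(-3,s)$ and $v=\max(3,s)$.
Their distance lies in $[6,8)$.
For $|s|>5$, the level meets $X$ in at most one point, which lies on $A$.

In form (A), the pair on $E_1$ must be a side, and the other chords lie at levels $5-d$ and $5-2d$ with $0<d\le5$.
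Their lengths have ratio $2$, so they cannot both lie in $[6,8)$.
Hence $d=5$, and the long diagonal is the chord at level $0$, whose midpoint is the origin.

In form (B), let $z_2,z_6\in E_1$.
The pair $z_3,z_5$ lies at a level $5-2d<5$, so $u(z_1)=v(z_1)=5+d$ with $0<d\le3$.
Thus $5-2d\ge-1$, so the short diagonals have length at least $6$ and $v(M')\ge0$.
Then $v(M)>10/3$, and one of $z_2,z_6$ has $v>5$.
This is impossible on $E_1$.

\smallskip
\emph{Case 2: two vertices lie on $E_2$.}
Their distance is at most $8$.
For $|s|<3$, the level $v=s$ meets $X$ at $u=\pm5$, two points at distance $10$.
For $3<|s|<5$, it meets $X$ at $u=s$ and $u=5\operatorname{sgn}s$, two points at distance less than $2$.
For $|s|\ge5$, it meets $X$ in at most one point, which lies on $A$.

If the pair is a long diagonal, then the sides lie at levels $-3\pm d$ with $0<d<2$.
They then have different lengths, which is absurd.

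If the pair is a side, then the other chords lie at levels $-3+d$ and $-3+2d$.
When $d<0$, both of their midpoints lie on the line $u=(v-5)/2$.
So does the midpoint of the side on $E_2$, which therefore has $u=-4$; this is impossible.
When $d>0$, the opposite side has length at most $8$, so $3\le d<4$.
The long diagonal then has length $10$, and the sides have length $5$.
This forces $d=3$, so the long diagonal is the chord at level $0$, whose midpoint is the origin.

In form (B), let $z_2,z_6\in E_2$.
Then $z_1$ is at level $-3-d$, the pair $z_3,z_5$ is at level $-3+2d$, and $z_4$ is at level $-3+3d$.
As $z_3z_5$ has length at most $8$, either $d\ge3$ or $-1<d<0$.
If $d\ge3$, then $z_1,z_4\in A$, so $M$ lies on the axis.
But the midpoint of two distinct points of $E_2$ lies above the axis.
If $-1<d<0$, then $u(M')<-4$ and $u(z_1)=\pm5$.
The value $-5$ gives $u(M)<-4$, which is impossible on $E_2$.
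The value $5$ gives $u(z_4)=(4u(M')-5)/3<-7$.
Then $z_4\in A$ and $v(z_4)<-7$, whereas $v(z_4)=-3+3d>-6$.
\end{proof}

\subsection{Breaking the symmetry.}
Consider a hexagon inscribed in $\gamma$, with center given by $2c=(t,\tau)$.
Suppose that $z_k\in\Gamma_+$ and $z_{k+3}\in\Gamma_-$.
Then $x_{k+3}=t-x_k$, so
\begin{equation}
\label{eq:chord}
\tau=f(x_k)-g(x_k-t).
\end{equation}
When $|x_k|\le8$, we may rewrite this as
\begin{equation}
\label{eq:slope}
\tau=m_kt-e_k,\qquad e_k=e(x_k),\qquad m_k=\int_0^1g'(x_k-st)\,ds\in[-1,1].
\end{equation}

\begin{lem}
\label{lem:balance}
Suppose that three consecutive vertices lie on $\Gamma_+\cap\{|x|\le8\}$, and that the other three lie on $\Gamma_-$.
Suppose also that two of the three slopes $m_k$ are $-1$ and $1$.
Then the number $e_k$ at the third vertex lies between the numbers $e_k$ at these two.
\end{lem}

\begin{proof}
Let the vertices on $\Gamma_+$ be $z_1,z_2,z_3$, and put
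\[
z_1'=(m_2-m_3)(1,m_1),\quad z_2'=(m_1-m_3)(1,m_2),\quad z_3'=(m_1-m_2)(1,m_3).
\]
Since $z_2'=z_1'+z_3'$, setting $z'_{k+3}=-z'_k$ defines a hexagon centered at $0$.
One should think of it as a tangent vector to the centered family.
By \eqref{eq:slope}, we have $\det(z_k+z_{k+3},(1,m_k))=e_k$.
Lemma~\ref{lem:pairing} therefore reads
\[
(m_2-m_3)e_1+(m_3-m_1)e_2+(m_1-m_2)e_3=0.
\]
In other words, the three points $(m_k,e_k)$ are collinear.
The claim follows because the third slope lies in $[-1,1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proper}]
Let $H$ be a proper limit hexagon.
By Lemma~\ref{lem:centered}, it is centered at $0$, so $t\to0$.

Suppose that no vertex of $H$ lies on the axis.
Then three consecutive vertices $\bar z_1,\bar z_2,\bar z_3$ lie above it, and $\bar z_2=\bar z_1+\bar z_3$.
The points $\bar z_1,\bar z_3$ do not share an edge, for otherwise $u(\bar z_2)=10$ or $v(\bar z_2)=-6$.
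Neither is the apex, since both are lower than $\bar z_2$.
Hence $\{m_1,m_3\}=\{-1,1\}$.
By \eqref{eq:defect}, we have $e_k/\kappa\to\bar y_k$ for $k=1,2,3$.
Lemma~\ref{lem:balance} gives $\bar y_2\le\max(\bar y_1,\bar y_3)$, which contradicts $\bar y_2=\bar y_1+\bar y_3$.

Now suppose that a vertex of $H$ lies on the axis, and hence also its opposite.
After relabeling,
\[
\bar z_2=(5-h,h),\qquad\bar z_3=(h-3,h),\qquad\bar z_1=-\bar z_4=(8-2h,0),
\]
where $0<h<4$.
Thus $m_2=-1$ and $m_3=1$, and both $e_2/\kappa$ and $e_3/\kappa$ tend to $h$.
Since $|\bar x_1|<8$, each of $z_1,z_4$ lies on $\Gamma_+$ or $\Gamma_-$.

If they lie on different graphs, then Lemma~\ref{lem:balance} applies.
The one on $\Gamma_+$ has height tending to $0$, so there $|e|\le\kappa(g+\eps)=o(\kappa)$.
This number does not lie between $e_2$ and $e_3$, a contradiction.

If they lie on the same graph, we solve \eqref{eq:slope} for $k=2,3$:
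\[
\tau=-\tfrac12(e_2+e_3)<0,\qquad t=\tfrac12(e_3-e_2).
\]
As $y_1+y_4=\tau<0$, both points lie on $\Gamma_-$.
Then \eqref{eq:thick} gives
\[
-\tau=g(-x_1)+g(x_1-t)\ge r-|t|.
\]
But $t$ and $\tau$ are $O(\kappa)$, and $\kappa\le r^2$.
\end{proof}

\subsection{Flat limits.}
Vertices that converge to the interior of an edge eventually lie on the corresponding straight piece of $\gamma$.
Hence the interior of an edge carries at most two vertices of a limit hexagon.
By (P1) and Lemma~\ref{lem:double}, the interiors of two different edges cannot both contain double points.

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Suppose that a flat limit hexagon $H$ spans a non-horizontal line $\ell$.
The properties of $\gamma$ that we use are invariant under $z\mapsto-z$.

\smallskip
\emph{Case 1: $\ell$ contains an edge.}
We may take this edge $E$ to be $E_1$ or $E_2$.
If $E=E_1$, then $\ell\cap X=E$.
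If $E=E_2$, then $\ell\cap X=E\cup\{P\}$, where $P$ has $(u,v)=(-5,-3)$ and is interior to $E_3$.

Suppose that the apex is a double point.
It is an end of $H$, so $H$ has type (i), and its middle point is interior to $E$.
The chord collapsing to the apex is then parallel to the straight piece along $E$, and by (P2) it lies in that piece.
This puts four vertices of $H_n$ on a line, which is impossible.

So the apex carries at most one vertex, and the interior of $E$ at most two.
The foot of $E$ on the axis carries at most two as well.
It follows that $E=E_2$ and that $P$ is a vertex.
If $P$ is a double point, then $H$ has type (i), and one of its other double points is interior to $E_2$.
This contradicts the remark before the proof.
Otherwise $P$ and the apex each carry one vertex, and the foot is a double point.
Then $H$ has type (ii), with first gap $2$ and total length $10$ in the coordinate $u$.
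This violates the ratio $1:2:1$.

\smallskip
\emph{Case 2: $\ell$ contains no edge.}
Then $\ell$ meets $X$ in at most five points, so $H$ has a double point.

Suppose that an apex, say $(-1,-4)$, is double.
Then it is an end of $H$, and $H$ has type (i).
The middle point has $y\le0$ and shares no edge with this apex, so it lies on the axis.
The other end is then $(1,4)$, and the middle point is the origin.
But $0\notin X$.

Thus at most one double point lies off the axis, and at most one lies on it.
So $H$ has type (ii), and one of its inner points is on the axis.
By symmetry, we may list its points from top to bottom as $Q_1,Q_2,Q_3,Q_4$, with $Q_2\in A$.
The points $Q_3$ and $Q_4$ lie below the axis and do not share an edge.

If $Q_3\in E_3$, then $u(Q_3)=-5<u(Q_4)$.
Hence $u(Q_1)<-5$, which is impossible above the axis.
If $Q_3\in E_4$, then $Q_4\in E_3$ and $v(Q_3)=3>v(Q_4)$.
Hence $v>3$ at $Q_1$ and $Q_2$, so $Q_1\in E_1$ and $u(Q_2)=v(Q_2)>3$.
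On the other hand, $u(Q_1)=5$ and $u(Q_4)=-5$ give $u(Q_2)=5/2$.
\end{proof}

\section{Hexagons along the axis.}
\label{sec:axis}

It remains to consider hexagons whose height tends to zero.
There are two essential cases.

\begin{lem}
\label{lem:one}
No limit hexagon lies in a single component of $A$.
\end{lem}

\begin{lem}
\label{lem:two}
No limit hexagon lies in $A$ and meets both of its components.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:horizontal}]
Suppose that a limit hexagon lies in the line $y=y_0$.
If $y_0\ne0$, then $H_n$ lies on the arc described in (P2) at one of the apexes, which is impossible.
If $y_0=0$, then the two lemmas apply.
\end{proof}

\subsection{One spike.}
We stretch the spike vertically and take a second limit.

\begin{proof}[Proof of Lemma~\ref{lem:one}]
The argument uses only features shared by $\gamma$ and $-\gamma$, so we assume that $H\subset[3,8]\times\{0\}$.

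\smallskip
\emph{Step 1: the heights $y_k$ are $O(\eps)$.}
Otherwise we may assume that $\mu=\max_k|y_k|$ satisfies $\mu/\eps\to\infty$ and that each $y_k/\mu$ converges.
A vertex with positive limit lies on the straight piece along $E_1$, and a vertex with negative limit lies on the straight piece along $E_4$.
So at most two limits are positive and at most two are negative.
The six limits are not all zero, so by \eqref{eq:pattern} at most two of them are zero.
Thus the two highest vertices lie on the first piece, and the two lowest on the second.
By \eqref{eq:pattern} these pairs are opposite sides of $H_n$, contrary to (P1).

\smallskip
Now apply the map $(x,y)\mapsto(x,y/\eps)$.
The images of $H_n$ converge to a hexagon $K$ inscribed in $Y=V_-\cup V_+\cup S\cup G$, where
\begin{align*}
V_-&=\{x=3,\ y\le0\}, & S&=\{y=0,\ 5\le x\le8\},\\
V_+&=\{x=5,\ y\ge0\}, & G&=\{y=x-8,\ 3\le x\le8\}.
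\end{align*}
Write $N=(3,0)$, $J=(5,0)$ and $T=(8,0)$.
The interiors of $V_+$, $S$ and $G$ are limits of three pairwise non-parallel straight pieces.
So each of these interiors carries at most two vertices of $K$.
The corners $J$ and $T$ are limits of corners as in (P2).

\smallskip
\emph{Step 2: $K$ is not proper.}
Suppose that it is.
The vertical chords of $Y$ lie over $x=3$ and over $5\le x<8$.
For $5<x<8$, the chord has length $8-x$, and its midpoint has height $(x-8)/2$.

If two vertices lie above the axis, then they lie on $V_+$.
Being the two highest, they form a side, so $K$ has form (A).
The other two vertical chords must lie over $(5,8)$.
Extrapolating their midpoints puts the midpoint of the first side at height $-3/2$, which is absurd.

If two vertices lie on $V_-$, then they form a side.
The long diagonal lies over $3+d\ge5$, and the opposite side lies over $3+2d<8$.
The latter has length $5-2d\le1$, so the diagonal has length at most $2$.
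Both sides have their midpoints below the axis, and hence so does the diagonal.
It therefore runs from $G$ up to a point with $y\ge0$, and its length is at least $5-d>5/2$.
This is a contradiction.

Thus at most one vertex lies above the axis, and at most one lies on $V_-$.
The other four must consist of two on $S$ and two more on $G$, and there is exactly one vertex of each of the first two kinds.
The pair on $S$ has one vertex $(5,d)$ above it, so $K$ has form (B), with heights $d,0,0,-2d,-2d,-3d$.
The lowest vertex is opposite $(5,d)$.
The two vertices at height $-2d$ cannot both lie on $G$, so they are $(3,-2d)$ and $(8-2d,-2d)$, and the lowest vertex is $(8-3d,-3d)$.
The vertex opposite $(8-2d,-2d)$ is then $(5-d,0)$, which does not lie on $S$.

\smallskip
\emph{Step 3: $K$ is not contained in $V_-$ and is not a point.}
If $K\subset V_-$, then $H_n$ lies on the part of $\Gamma_-$ over $[2,4]$.
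This graph is concave and then convex, contrary to Lemma~\ref{lem:graph}.
If $K$ is any other single point, then $H_n$ lies on a straight piece or on an arc as in (P2).

\smallskip
\emph{Step 4: $K$ spans no other line $\ell$.}
We apply Lemma~\ref{lem:double} in four cases.

Suppose that $\ell\supset V_+$.
Then the point $(5,-3)$, the corner $J$ and the interior of $V_+$ each carry exactly two vertices.
The lowest point is double, so $K$ has type (i).
The interiors of $G$ and $V_+$ then both contain double points, although their straight pieces are not parallel.

Suppose that $\ell\supset G$.
Then both ends of $G$ are double points, and so is its midpoint.
By (P2), the chord collapsing to $T$ lies in the straight piece along $G$.
This gives four collinear vertices of $H_n$.

Suppose that $\ell$ is the axis.
Then $N$, $J$ and $T$ together carry at least four vertices, so one of them is double.
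In type (ii), the points $N$ and $T$ would be the ends and $J$ would be double.
The first gap would be $2$ and the total length $5$, which is impossible.
In type (i), one double point is interior to $S$, because $N,J,T$ are not equally spaced.
Another is $J$ or $T$.
By (P2), four vertices of $H_n$ then lie on the axis.

Finally, suppose that $\ell$ meets each of $V_-,V_+,S,G$ at most once.
If $K$ has four distinct points, then $\ell$ meets $V_-$, $V_+\setminus\{J\}$ and $S$.
But a line through the first two of these sets passes above $S$.
So $K$ has type (i).
Two of its double points lie off $V_-$, and no one of $V_+,S,G$ contains both.
They cannot both be interior points, since the straight pieces are not parallel.
They are therefore $J$ and an interior point of $G$, or $T$ and an interior point of $V_+$.
In the first case, the chord collapsing to $J$ has slope at most $0$, while the other chord has positive slope.
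In the second case, $\ell$ meets $Y$ in no third point.
\end{proof}

\subsection{Both spikes.}
This case includes the neighborhood of the flat hexagon in Figure~\ref{fig:curve}.
Here we must argue exactly on $\gamma$, since that hexagon really is inscribed.

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Label $H_n$ as in \eqref{eq:pattern} with $\phi=x$, so that
\[
x_1\ge x_2\ge x_6\ge x_3\ge x_5\ge x_4,\qquad p=\tfrac12(x_6-x_3),\qquad x_1=x_2+p,\qquad x_4=x_5-p.
\]
The five gaps between these abscissae are $p,\ q-p,\ 2p,\ q-p,\ p$.
In the limit, one gap is at least $6$ and the others are at most $5$.
The large gap must therefore be the middle one, and $\bar p=\lim p\ge3$.
It follows that
\[
3\le\bar x_6\le\bar x_2\le8-\bar p\le5,\qquad\bar x_1\ge6.
\]
Moreover $\bar x_6<5$, since $\bar x_6=5$ would force $\bar p\ge4$.
The same bounds hold for $-\bar x_3$, $-\bar x_5$ and $-\bar x_4$.
Hence
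\begin{equation}
\label{eq:spikes}
z_6\in\Gamma_-,\qquad z_3\in\Gamma_+,\qquad-(2+o(1))\eps\le y_1\le0\le y_4\le(2+o(1))\eps.
\end{equation}

Each of $z_2,z_5$ lies on $\Gamma_+$ or $\Gamma_-$.
Suppose that $z_2\in\Gamma_+$.
Then $\bar x_2=5$, so $\bar p=3$, and
\begin{equation}
\label{eq:H0}
(\bar x_1,\dots,\bar x_6)=(8,5,-3,-8,-5,3).
\end{equation}
Thus $y_4=o(\eps)$ and $y_5=y_1+y_4-y_2\le o(\eps)$.
Near $x=-5$ the top graph has height $(3+o(1))\eps$, so $z_5\in\Gamma_-$.
Symmetrically, $z_5\in\Gamma_-$ implies $z_2\in\Gamma_+$.
This leaves two cases.

\smallskip
\emph{Case 1: $z_2\in\Gamma_-$ and $z_5\in\Gamma_+$.}
By \eqref{eq:relations},
\[
y_4=y_3+\tfrac12(y_5-y_2)=y_5+\tfrac12(y_3-y_6).
\]
Hence $0\le y_3,y_5\le y_4$, and likewise $y_1\le y_2,y_6\le0$.
The four abscissae $x_3,x_5,-x_6,-x_2$ converge to points of $[-5,-3]$.
Both $f$ and $g$ are at least $(3-o(1))\eps$ on $[-5-o(1),a_2]$ and on $[b,0]$.
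So by \eqref{eq:spikes}, all four abscissae lie in $[a_2,b]$, where $f=g$ is convex.

By \eqref{eq:chord},
\[
g(x_3)-g(x_3-t)=\tau=g(x_5)-g(x_5-t),
\]
and $x_3\ne x_5$.
If $t\ne0$, then convexity forces $g$ to be affine on an interval containing all four abscissae.
By (g3), this interval lies in the zero set of $g$, so four vertices lie on the axis.
This is impossible, so $t=\tau=0$ and $z_4=-z_1$.
Now (P3) gives $y_1=y_4=0$.
Then $y_3=y_5=0$, and again four vertices lie on the axis.

\smallskip
\emph{Case 2: $z_2\in\Gamma_+$ and $z_5\in\Gamma_-$.}
Here \eqref{eq:H0} holds, and $y_2,y_3\ge0\ge y_5,y_6$.
By \eqref{eq:sides},
\begin{equation}
\label{eq:heights}
y_3-y_2=y_5-y_6=\tfrac12(y_4-y_1)\ge0.
\end{equation}
If $y_3=0$, then $y_2=y_1=y_4=0$, which is impossible.
So $y_3>0$, and likewise $y_6<0$.

We claim that $x_3>-3$ and $x_6<3$.
If the first inequality fails, then $x_3=-3-a$ with $a>10r$, by (g1).
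Thus $y_3\le a/3+\kappa\eps<a/2$.
On the other hand,
\[
x_2=x_3+\tfrac12(x_1-x_4)\le5-a+2r,
\]
so $y_2\ge(1-\kappa)(a-3r)>a/2$.
This contradicts \eqref{eq:heights}.
The second inequality follows in the same way, using $z_6$ and $z_5$.
In particular,
\[
p<3.
\]

By the claim, $g$ is strictly increasing between $x_3$ and $x_3-t=-x_6$.
It is non-increasing between $x_2$ and $x_2-t=-x_5$.
Equation \eqref{eq:chord} for $k=2,3$ therefore gives
\begin{equation}
\label{eq:tau}
\begin{aligned}
-e(x_3)&\le\tau\le-e(x_2)&&\text{if }t\ge0,\\
-e(x_2)&\le\tau<-e(x_3)&&\text{if }t<0.
\end{aligned}
\end{equation}
By \eqref{eq:defect} and \eqref{eq:heights}, in either case $-2\kappa y_3\le\tau\le0$.

Suppose that $\tau=0$.
Then \eqref{eq:tau} gives $t\ge0$ and $e(x_2)=0$, so $y_2=0$.
By \eqref{eq:heights}, we have $-y_1=y_4=y_3>0$.
But then (P3) gives $t=x_1+x_4=-\kappa$, a contradiction.

Thus $\tau<0$.
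Then $y_5=\tau-y_2<0$, so $x_5>-5$ and $x_4=x_5-p>-8$.
Hence $z_4$ lies on one of the two straight sides of the left spike.

Suppose that it lies on the axis.
Then $y_1=\tau$, and $0<|\tau|\le2\kappa y_3<r$.
So $z_1$ lies on the cap $C$, and $x_2=x_1-p>5$.
Hence $y_2=0$, and \eqref{eq:heights} gives $y_3=|\tau|/2$.
This yields $|\tau|\le\kappa|\tau|$, which is false.

The only remaining possibility is that $y_4=r+\eps(x_4+8+\kappa)>r$.
Then $y_1=\tau-y_4<-r$, so $y_1=-r-\eps(8-x_1)$.
Adding these equations gives $\tau=\eps(t+\kappa)$, and therefore
\[
t<0,\qquad\tau>\eps t.
\]
By \eqref{eq:heights}, we have $g(x_3)\ge y_3>r$, so $x_3>-3+r$.
Thus $g'\ge\frac12$ on $[x_3,x_3-t]$, by (g5).
Equation \eqref{eq:chord} now gives
\[
\tau\le g(x_3)-g(x_3-t)\le t/2<\eps t.
\]
This contradiction completes the proof.
\end{proof}

\end{document}
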